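\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ent}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\numberwithin{equation}{section}

\title{Limit shapes in hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be any homeomorphism homotopic to the identity of a closed oriented surface of genus $g>1$. We show that the $n$-th image of a fundamental domain of the abelian cover, projected to the symplectic part of the span of the rotation set, stays at bounded distance from $n$ times a union of at most $3^{g/3}$ convex sets. An example shows that without the projection the rescaled images need not converge, which answers a question of Alonso, Brum and Passeggi.
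\end{abstract}

\section{Introduction}

The rotation set of a torus homeomorphism homotopic to the identity is a limit shape. If $\hat f$ is a lift to the plane and $D$ is a fundamental domain, the sets $\hat f^n(D)/n$ converge to it, and it is convex \cite{MZ}. When it has interior, orbits deviate from it by a bounded amount \cite{AZ,LT}. The rotation set then describes the displacements at each finite time, and not only in the limit.

In higher genus convexity fails. Alonso, Brum and Passeggi \cite{ABP} proved that for a $C^0$ open and dense set of maps the rotation set is a union of at most $2^{5g-3}$ convex sets. They asked whether rotation sets have a simple structure in general, and left open the convergence of $\hat f^n(D)/n$. Since then, Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL} have described the rotation vectors of ergodic measures, and Guih\'eneuf and Tal \cite{GT} have bounded the deviations from the geodesics tracked by these measures. The closest work to ours is that of Guih\'eneuf \cite{G1,G2}, on maps whose rotation set spans the whole homology. For these maps he obtains a finite union of convex sets, bounded deviations and Boyland's conjecture; see also \cite{AJ}. The results of \cite{GGL,GT,G1,G2} rest on the forcing theory of Le Calvez and Tal \cite{LT}.

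We are concerned here with the following question.

\smallskip
What does $\hat f^n(D)$ look like when nothing is assumed on $f$?
\smallskip

It turns out that the answer is governed by the intersection form.

\begin{thmmain}
Let $f$ be a homeomorphism homotopic to the identity of a closed oriented surface of genus $g>1$. There is a maximal symplectic subspace $E$ of the span of the rotation set $\rho(f)$ such that, if $p$ is the symplectic projection onto $E$, then $p(\rho(f))$ is a union of at most $3^{g/3}$ convex sets containing zero, and
$$\sup_{n\geq1}\ d_H\big(p(\hat f^n(D)),\ n\,p(\rho(f))\big)<\infty .$$
Without the projection, the sets $\hat f^n(D)/n$ may fail to converge.
\end{thmmain}

Here $d_H$ is the Hausdorff distance, so the estimate is two-sided. Orbits stay within a constant of the dilated shape, and each point of that shape is reached, up to a constant, at time exactly $n$. To our knowledge the second half is new even when $\rho(f)$ spans the homology.

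\subsection{Definitions and results}

Let $\Sigma$ be a closed oriented surface of genus $g>1$, let $H=H_1(\Sigma;\R)$, and denote the intersection form by $\wedge$. Consider the Poincar\'e covering $\pi:\D\to\Sigma$, with deck group $\Gamma$. A map $f\in\Homeo_0(\Sigma)$ has a unique lift $F:\D\to\D$ commuting with $\Gamma$. Integrating a basis of closed $1$-forms gives a smooth map $\Phi:\D\to H$ with $\Phi(\gamma x)=\Phi(x)+[\gamma]$ for $\gamma\in\Gamma$. The \emph{displacement sets} of $f$ are
$$\Delta_n=\{\Phi(F^n(x))-\Phi(x):x\in\D\}.$$
If $D\subset\D$ is a bounded fundamental domain, then $\hat f^n(D)$ stands for $\Phi(F^n(D))$. Its distance to $\Delta_n$ is bounded independently of $n$, so we work with $\Delta_n$. The \emph{rotation set} $\rho(f)$ consists of the limits of sequences $v_k/n_k$ with $v_k\in\Delta_{n_k}$ and $n_k\to\infty$.

Let $V$ be the linear span of $\rho(f)$, and let $R=V\cap V^\perp$ be its \emph{radical}. The maximal symplectic subspaces of $V$ are the complements of $R$ in $V$. For such a subspace $E$, the \emph{symplectic projection} $p:H\to E$ is the one with kernel $E^\perp$. On $V$ it is the quotient by $R$. The complete form of our result is the following.

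\begin{theorem}\label{t.main}
Let $f\in\Homeo_0(\Sigma)$. There exist
\begin{itemize}
\item pairwise orthogonal symplectic subspaces $E_1,\dots,E_k$, with $0\le k\le g$, whose sum $E$ satisfies $V=E\oplus R$,
\item compact convex sets $K_i$ that contain $0$ and span $E_i$,
\item a partial order $\preceq$ on $\{1,\dots,k\}$,
\end{itemize}
with the following property. For a chain $\CC$ of this order let $K_\CC$ be the convex hull of $0$ and the sets $K_i$, $i\in\CC$. Let $K$ be the union of the sets $K_\CC$ over the maximal chains, of which there are at most $3^{g/3}$. Then $p(\rho(f))=K$ and
$$\sup_{n\ge1}\ d_H\big(p(\Delta_n),\,nK\big)<\infty .$$
\end{theorem}

\begin{cor}\label{c.main}
If $R=\{0\}$, then $\rho(f)=K$ and $\hat f^n(D)/n$ converges to $\rho(f)$. If $V=H$, then $\hat f^n(D)$ stays at bounded distance from $n\rho(f)$. In all cases, $K$ is convex if it has interior in $E$.
\end{cor}

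Recurrence makes the order trivial. The next statement extends results of \cite{G2} to rotation sets of any dimension. Its last item is a form of Boyland's conjecture.

\begin{theorem}\label{t.cons}
In the setting of Theorem \ref{t.main} the following hold.
\begin{enumerate}
\item If $f$ is non-wandering, then $K=\{0\}\cup K_1\cup\dots\cup K_k$.
\item If $f$ is transitive, then $k\le1$, so $K$ is convex.
\item If $\mu$ is an invariant probability measure with full support and rotation vector $\rho(\mu)$, then $p(\rho(\mu))$ lies in the interior of $\conv K$ relative to $E$.
\end{enumerate}
\end{theorem}

These statements carry no information when $V$ is isotropic. Some restriction of this kind is needed. A trivial rotation set allows unbounded displacements, already on the torus \cite{KT}, and the question of \cite{ABP} about convergence has a negative answer.

\begin{theorem}\label{t.ex}
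For every $g>1$ there is a continuous flow on $\Sigma$ whose time-one map $f$ is such that $\hat f^n(D)/n$ does not converge in the Hausdorff metric.
\end{theorem}

\subsection{Structure of the article}

Section \ref{s.pre} collects the geometric facts we need. In Section \ref{s.switch} we introduce the time needed to pass from one half-plane of $\D$ to another, and prove a \emph{switching lemma}, which takes the place of forcing theory in this article. Guih\'eneuf and Militon \cite{GM} used images of geodesics to show that two crossing orbits force one of several new itineraries. The new point is that, for suitable time lags between the two orbits, every itinerary but the desired one is too fast to exist.

In Section \ref{s.fast} we select the ergodic measures of the geodesic flow that $f$ can follow at positive speed, and sort them into classes. These are modelled on the chaotic classes of \cite{GGL}, and the order $\preceq$ is modelled on the heteroclinic relations of \cite{ABP,G1}, but we use no result from these papers. Section \ref{s.glue} is the heart of the proof. It shows that any two orbit segments crossing the same class can be glued with a bounded loss of time, and with an arbitrary extra delay.

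Theorem \ref{t.main} is proved in Section \ref{s.main}. There we reach a bounded error by splitting a long geodesic into few pieces, an idea taken from Burago's work on stable norms \cite{Bu}. Section \ref{s.cons} contains the proof of Theorem \ref{t.cons}, and Section \ref{s.ex} the example.

\section{Preliminaries}\label{s.pre}

We fix $f\in\Homeo_0(\Sigma)$ until the end of Section \ref{s.cons}. There is $M\geq 1$ with $d(x,F(x))\le M$ for all $x$, so $F$ extends to $\overline\D$ as the identity on $\partial\D$. Since $\chi(\Sigma)\ne0$, the map $F$ has a fixed point. We choose a norm on $H$ for which $\Phi$ is $1$-Lipschitz. The notation $O(1)$ refers to a bound that depends only on $f$ and on objects fixed once and for all.

\subsection{Geodesics and half-planes}

Geodesics are oriented and have unit speed. For a segment $\sigma=[x,y]$ we write $h(\sigma)=\Phi(y)-\Phi(x)$, and we denote its length by $|\sigma|$.

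Half-planes are closed and bounded by geodesics, and $P^*$ is the half-plane opposite to $P$. For a geodesic $\alpha$, the perpendicular at $\alpha(s)$ bounds two half-planes. We denote by $\alpha_{\le s}$ the one behind it and by $\alpha_{\ge s}$ the one ahead. Thus $d(\alpha_{\le s},\alpha_{\ge t})=t-s$ for $s<t$.

A \emph{cross} is a quadruple $(P,Q,P',Q')$ of half-planes that have pairwise disjoint closures in $\overline\D$, and such that $P$ and $P'$ separate $Q$ from $Q'$ on $\partial\D$. Shrinking the half-planes of a cross gives another cross. We use two standard facts.

\begin{itemize}
\item[(G1)] A segment from $\alpha_{\le s}$ to $\alpha_{\ge t}$ crosses the perpendicular at $\alpha(u)$ within distance $O(1)$ of $\alpha(u)$, for every $u\in[s+1,t-1]$.
\item[(G2)] For $\theta>0$ there is $r>0$ with the following property. If $\alpha$ and $\beta$ meet at $\alpha(t)=\beta(s)$ with angle in $[\theta,\pi-\theta]$, then $(\alpha_{\le t-r},\beta_{\le s-r},\alpha_{\ge t+r},\beta_{\ge s+r})$ is a cross.
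\end{itemize}

\subsection{Subsegments of displacements}

The following result is due to Guih\'eneuf and Militon.

\begin{theorem}[{\cite[Section 2]{GM}}]\label{t.qc}
There is $R_0>0$ such that, for every path connected fundamental domain $D\subset\D$, any segment with endpoints in $D$ lies in the $R_0$-neighbourhood of $D$.
\end{theorem}

\begin{lemma}\label{l.trim}
If $\sigma$ is a subsegment of $[x,F^n(x)]$, then $d(h(\sigma),\Delta_n)=O(1)$.
\end{lemma}

\begin{proof}
Fix a bounded path connected fundamental domain. Let $D$ be its translate containing $x$, and let $z\in D$ be a fixed point of $F$. Then $F^n(D)$ is a path connected fundamental domain containing $z$ and $F^n(x)$.

Write $\sigma=[y',y]$. The point $y$ is within $O(1)$ of $[z,F^n(x)]$, so by Theorem \ref{t.qc} it is within $O(1)$ of $F^n(x_1)$ for some $x_1\in D$. Then $y'$ is within $O(1)$ of $[F^n(x_1),x_1]$. The same argument, applied to $F^{-n}$ and the point $F^n(x_1)$, gives $x_2$ within $O(1)$ of $y'$ such that $F^n(x_2)$ is within $O(1)$ of $F^n(x_1)$.
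\end{proof}

\section{Passage times and switching}\label{s.switch}

For disjoint closed sets $X,Y\subset\D$ we define the \emph{passage time}
$$c(X,Y)=\inf\{n\ge1:F^n(X)\cap Y\ne\emptyset\}-1\in\{0,1,\dots,\infty\}.$$
Thus $F^j(X)\cap Y=\emptyset$ for $0\le j\le c(X,Y)$. The passage time is $\Gamma$-invariant and does not decrease when $X$ or $Y$ shrinks. It satisfies
\begin{equation}\label{e.speed}
c(X,Y)+1\ge d(X,Y)/M.
\end{equation}
If $P$ is a half-plane, $X\subset\inte P$ and $Y\subset\inte P^*$, then
\begin{equation}\label{e.super}
c(X,Y)\ge c(X,P^*)+c(P,Y).
\end{equation}
Indeed, an orbit going from $X$ to $Y$ is still in $P$ one step before it first enters $P^*$. This happens at a time at least $c(X,P^*)$, and from there the orbit needs more than $c(P,Y)$ steps to reach $Y$.

The passage time of a segment $\sigma=\alpha|_{[s,t]}$ is $c(\sigma)=c_\alpha(s,t)=c(\alpha_{\le s},\alpha_{\ge t})$. By \eqref{e.super},
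$$c_\alpha(s,u)\ge c_\alpha(s,t)+c_\alpha(t,u)\qquad\text{for } s<t<u.$$
If $n\geq1$, every subsegment $\sigma$ of $[x,F^n(x)]$ has $c(\sigma)<n$. Conversely, (G1) and Lemma \ref{l.trim} show that
\begin{equation}\label{e.real}
d\big(h(\sigma),\Delta_{c(\sigma)+1}\big)=O(1)\qquad\text{whenever } c(\sigma)<\infty .
\end{equation}

\begin{definition}
Let $P,P'$ be disjoint half-planes. A \emph{link} from $P$ to $P'$ is a pair $\lambda=(A,A')$ of half-planes with $A\subset\inte P$, $A'\subset\inte P'$ and $c(A,A')<\infty$. Its \emph{entrance}, \emph{exit} and \emph{excess} are
$$\ent(\lambda)=c(A,P^*),\qquad\out(\lambda)=c(P'^*,A'),\qquad e(\lambda)=c(A,A')-\ent(\lambda)-\out(\lambda).$$
\end{definition}

The excess is non-negative by \eqref{e.super}. The next lemma lets us follow the first half of one link and the second half of another, provided that each discarded half takes longer than the excess of the other link.

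\begin{lemma}[Switching lemma]\label{l.switch}
Let $(P,Q,P',Q')$ be a cross. Let $\lambda=(A,A')$ be a link from $P$ to $P'$, and $\lambda'=(B,B')$ a link from $Q$ to $Q'$. Let $s$ be an integer with
$$0\le s<\min\{\ent(\lambda')-e(\lambda),\ \out(\lambda)-e(\lambda')\}.$$
Then $F^N(A)\cap B'\ne\emptyset$ for $N=\ent(\lambda)+e(\lambda)+e(\lambda')+\out(\lambda')+2+s$.

In particular, if $e(\lambda)<\ent(\lambda')$ and $e(\lambda')<\out(\lambda)$, then $\lambda*\lambda'=(A,B')$ is a link from $P$ to $Q'$. It has the entrance of $\lambda$, the exit of $\lambda'$, and excess at most $e(\lambda)+e(\lambda')+1$.
\end{lemma}

\begin{proof}
Let $a,a',e$ be the entrance, exit and excess of $\lambda$, and $b,b',e'$ those of $\lambda'$. Put
$$n=a+a'+e+1,\qquad m=b+b'+e'+1,\qquad t=a-b+e+1+s .$$
Then $F^n(A)$ meets $A'$, $F^m(B)$ meets $B'$, and $N=t+m$. Consider
$$X=A\cup F^{-n}(A'),\qquad Y=F^{-t}(B)\cup F^{-t-m}(B').$$
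Since $F$ is the identity on $\partial\D$, the closure of $X$ contains a path joining the ideal boundaries of $A$ and $A'$. Likewise the closure of $Y$ contains a path joining those of $B$ and $B'$. These paths must meet. They cannot do so on $\partial\D$, so $X\cap Y\ne\emptyset$. We exclude three of the four ways in which this can happen.

\smallskip
\emph{$A$ does not meet $F^{-t}(B)$.} Since $B\subset P^*$ and $A\subset Q^*$, we have $c(A,B)\ge a$ and $c(B,A)\ge b$. So $F^j(A)\cap B=\emptyset$ for $-b\le j\le a$. The integer $t$ is in this range because $e+1+s\le b$.

\smallskip
\emph{$F^{-n}(A')$ does not meet $F^{-t}(B)$.} By \eqref{e.super}, $c(B,A')\ge b+a'$. On the other hand $n-t=b+a'-s$ lies in $[0,b+a']$.

\smallskip
\emph{$F^{-n}(A')$ does not meet $F^{-t-m}(B')$.} Since $A'\subset Q'^*$ and $B'\subset P'^*$, we have $c(A',B')\ge b'$ and $c(B',A')\ge a'$. So $F^j(A')\cap B'=\emptyset$ for $-a'\le j\le b'$. The integer $t+m-n=b'-a'+e'+1+s$ is in this range because $e'+1+s\le a'$.

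\smallskip
Therefore $A$ meets $F^{-N}(B')$. The last assertion is the case $s=0$.
\end{proof}

\section{Fast measures and their classes}\label{s.fast}

\subsection{Fast measures}

For $v\in T^1\Sigma$ we write $c_v(s,t)=c_\alpha(s,t)$, where $\alpha$ is a lift of the geodesic with initial vector $v$. This is a lower semicontinuous function of $v$. To see it, let $\alpha^k\to\alpha$, and let $x_k\in\alpha^k_{\le s}$ satisfy $F^n(x_k)\in\alpha^k_{\ge t}$ for a fixed $n$. The points $x_k$ cannot accumulate on $\partial\D$, where $F$ is the identity. So they accumulate on some $x\in\alpha_{\le s}$ with $F^n(x)\in\alpha_{\ge t}$.

Let $\nu$ be an ergodic probability measure of the geodesic flow. The function $\phi_\nu(t)=\int c_v(0,t)\,d\nu(v)$ is superadditive, so we can define
$$\kappa(\nu)=\lim_{t\to\infty}\phi_\nu(t)/t=\sup_{t>0}\phi_\nu(t)/t\ \in[1/M,\infty].$$
We say that $\nu$ is \emph{fast} if $\kappa(\nu)<\infty$. For any finite invariant measure $\eta$ we put $h(\eta)=\int d\Phi(v)\,d\eta(v)\in H$.

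If $\nu$ is fast, the theorems of Birkhoff and Kingman \cite{Ki} give, for almost every geodesic $\beta$,
$$h(\beta|_{[0,t]})/t\to h(\nu),\qquad c_\beta(0,t)/t\to\kappa(\nu).$$
Almost every geodesic also has a dense forward orbit in the support of $\nu$. We call \emph{generic} the geodesics in the support that have these three properties. By \eqref{e.real},
\begin{equation}\label{e.vector}
h(\nu)/\kappa(\nu)\in\rho(f).
\end{equation}

\begin{lemma}\label{l.limit}
Let $\sigma_j$ be segments with $c(\sigma_j)\le n_j$, where $n_j\to\infty$. Along a subsequence, the measures $n_j^{-1}\int_0^{|\sigma_j|}\delta_{\dot\sigma_j(s)}\,ds$ on $T^1\Sigma$ converge to a finite invariant measure $\eta$, and $h(\sigma_j)/n_j\to h(\eta)$. If $\eta=\int\nu\,d\hat\eta(\nu)$ is its ergodic decomposition, then $\int\kappa(\nu)\,d\hat\eta(\nu)\le1$. In particular almost every component is fast, and
$$h(\eta)=\int\frac{h(\nu)}{\kappa(\nu)}\,\kappa(\nu)\,d\hat\eta(\nu).$$
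\end{lemma}

\begin{proof}
The masses are bounded by \eqref{e.speed}, and only the inequality needs proof. Cut $\sigma_j$ into pieces of length $t$, and average superadditivity over the position of the first cut. This gives $\int_0^{|\sigma_j|-t}c_{\sigma_j}(s,s+t)\,ds\le t\,n_j$. By lower semicontinuity $\int\phi_\nu(t)/t\ d\hat\eta(\nu)\le1$. Now let $t\to\infty$ along the powers of two, and use monotone convergence.
\end{proof}

By \eqref{e.vector} and Lemma \ref{l.limit}, the space $V$ is spanned by the vectors $h(\nu)$ with $\nu$ fast.

\subsection{Classes}

Two geodesics of $\Sigma$ \emph{cross} if they have a transverse intersection. Two fast measures \emph{cross} if their supports contain geodesics that cross.

\begin{lemma}\label{l.orth}
If $\nu$ and $\nu'$ do not cross, then $h(\nu)\wedge h(\nu')=0$.
\end{lemma}

\begin{proof}
Take generic segments of length $T$ for the two measures. They have no transverse intersection, so they become disjoint when one is pushed slightly to its left. Close them up by arcs of bounded length. The resulting loops meet $O(T)$ times, and their homology classes are $Th(\nu)+o(T)$ and $Th(\nu')+o(T)$. Divide by $T^2$ and let $T\to\infty$.
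\end{proof}

Crossing defines a graph on the set of fast measures. Each connected component spans a subspace of $V$ through the map $h$, and these subspaces are pairwise orthogonal by Lemma \ref{l.orth}. A component is called a \emph{class} if its subspace is not isotropic. There are at most $g$ classes. We denote them by $\NN_1,\dots,\NN_k$, and their subspaces by $V_1,\dots,V_k$. Each measure of a class crosses some other measure of that class.

Choose a complement $E_i$ of $V_i\cap V_i^\perp$ in $V_i$, and let $E=E_1\oplus\dots\oplus E_k$. The $E_i$ are symplectic and pairwise orthogonal, and $V=E\oplus R$. We have $p=p_1+\dots+p_k$, where $p_i$ is the symplectic projection onto $E_i$. Note that $p(V_i)=E_i$. Define
$$K_i=\overline{\conv}\Big(\{0\}\cup\big\{p(h(\nu))/\kappa(\nu):\nu\in\NN_i\big\}\Big).$$
This is a compact convex set that spans $E_i$.

Let $W_i\subset T^1\Sigma$ be the open set of vectors whose geodesic crosses a geodesic in the support of some measure of $\NN_i$. Let $\Omega_i\subset\Sigma$ be the set of points at which all unit vectors belong to $W_i$. It is open, and it has two further properties.

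\begin{itemize}
\item[($\Omega1$)] The generic geodesics of the measures of $\NN_i$ lie in $\Omega_i$. Indeed, such a geodesic is tangent to $W_i$, and any other geodesic through one of its points crosses it.
\item[($\Omega2$)] If the support of a fast measure $\nu$ contains a geodesic that meets $\Omega_i$, then $\nu\in\NN_i$.
\end{itemize}

\begin{lemma}\label{l.J}
There is a compact set $J_i\subset\Omega_i$ such that $\|p_i(h(\sigma))\|=O(1)$ for every segment $\sigma$ whose interior avoids $\pi^{-1}(J_i)$.
\end{lemma}

\begin{proof}
By ($\Omega1$), long generic segments of a measure $\nu\in\NN_i$ can be closed up inside $\Omega_i$ by short arcs. Hence $V_i$ is contained in the span of finitely many closed curves $\delta\subset\Omega_i$. Represent the Poincar\'e dual of each of them by a closed $1$-form with compact support in $\Omega_i$, and let $J_i$ be the union of the supports. If the interior of $\sigma$ avoids $\pi^{-1}(J_i)$, then $[\delta]\wedge h(\sigma)=O(1)$ for each $\delta$. These numbers determine $p_i(h(\sigma))$.
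\end{proof}

We fix the sets $J_i$ from now on. We say that a geodesic of $\D$ \emph{visits} a subset of $\Sigma$ when its projection meets it.

\section{Gluing orbits in a class}\label{s.glue}

To use the switching lemma we need links whose excess is small compared to their entrance and exit. Fast measures provide them.

\begin{lemma}\label{l.links}
Let $\beta$ be a lift of a geodesic in the support of a fast measure $\nu$. Let $P=\beta_{\le s}$ and $P'=\beta_{\ge t}$ with $s<t$, and let $\varepsilon>0$. For every large enough $a$ there are links from $P$ to $P'$ with excess at most $\varepsilon a$, exit at least $a$, and arbitrarily large entrance. The same holds with entrance and exit interchanged.
\end{lemma}

\begin{proof}
Take $r>\max\{|s|,|t|\}$. Every geodesic $\alpha$ with $\dot\alpha(0)$ close enough to $\dot\beta(0)$ satisfies $\alpha_{\le-r}\subset P$ and $\alpha_{\ge r}\subset P'$. These initial vectors project to an open set $U$ with $\nu(U)>0$. Write $\phi=\phi_\nu$, $\kappa=\kappa(\nu)$ and $u=M(a+1)$. For $L>0$ consider the non-negative function
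$$g_L(v)=c_v(-r-L,\,r+u)-c_v(-r-L,\,-r)-c_v(r,\,r+u).$$
Its integral is $\phi(L+2r+u)-\phi(L)-\phi(u)$.

Since $\phi(L)\le\kappa L$ for all $L$, there are arbitrarily large multiples $L$ of $2r+u$ with $\phi(L+2r+u)-\phi(L)\le\kappa(2r+u)+1$. For these,
$$\int g_L\,d\nu\le 2r\kappa+1+\kappa u-\phi(u).$$
The right side is $o(a)$ and does not depend on $L$. So for large $a$ it is smaller than $\varepsilon a\,\nu(U)$, and some $v\in U$ has $g_L(v)\le\varepsilon a$.

Let $\alpha$ be the corresponding geodesic close to $\beta$. The link $(\alpha_{\le-r-L},\alpha_{\ge r+u})$ has entrance at least $c_v(-r-L,-r)\ge L/M-1$, and exit at least $c_v(r,r+u)\ge a$. Its excess is therefore at most $g_L(v)$. Interchanging $L$ and $u$ gives the last assertion.
\end{proof}

We come to the main technical result. Note that it makes no assumption on the speed of the two orbit segments being glued.

\begin{theorem}\label{t.glue}
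There are an integer $\ell\ge2$ and compact sets $J'_i\subset\Omega_i$ with the following property. Let $\alpha,\alpha'$ be geodesics such that $\alpha(0)$ and $\alpha'(0)$ project into the same set $J_i$. Then, after replacing $\alpha'$ by a suitable image under $\Gamma$, we have:
\begin{enumerate}
\item $d(\alpha(0),\alpha'(0))\le\ell$, and $\alpha_{\le-\ell}\cap\alpha'_{\ge\ell}=\emptyset$.
\item Every segment from $\alpha_{\le-\ell}$ to $\alpha'_{\ge\ell}$ visits $J'_i$ within distance $\ell$ of $\alpha(0)$.
\item If $A\subset\alpha_{\le-\ell}$ and $B\subset\alpha'_{\ge\ell}$ are half-planes, then $F^N(A)\cap B\ne\emptyset$ for every integer
$$N\ge c(A,\alpha_{\ge\ell})+c(\alpha'_{\le-\ell},B)+\ell .$$
\end{enumerate}
\end{theorem}

\begin{proof}
The conclusions remain true when $\ell$ and $J'_i$ are enlarged. By compactness, it is enough to prove them when the initial vectors of $\alpha$ and $\alpha'$ are close to two given vectors of $W_i$. Let $\beta_0$ and $\beta'$ be lifts of the geodesics of these two vectors.

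\smallskip
{\bf Step 1: A sequence of crossing geodesics.}
There are measures $\nu_1,\dots,\nu_m\in\NN_i$ such that $\nu_j$ crosses $\nu_{j+1}$, the geodesic $\pi(\beta_0)$ crosses the support of $\nu_1$, and $\pi(\beta')$ crosses the support of $\nu_m$. By going back and forth between two crossing measures we may assume $m\ge4$. Choose a generic geodesic for each $\nu_j$.

Since its forward orbit is dense in the support, the $j$-th of these geodesics crosses the next one at arbitrarily late times, with angles bounded away from $0$ and $\pi$. In the same way the first one crosses $\pi(\beta_0)$, and the last one crosses $\pi(\beta')$ at arbitrarily late times. Let $r$ be given by (G2) for all these angles. We can then choose successively lifts $\beta_1,\dots,\beta_m$ of the generic geodesics, and a translate $\beta_{m+1}$ of $\beta'$, so that:
\begin{itemize}
\item for $0\le j\le m$, the geodesics $\beta_j$ and $\beta_{j+1}$ cross at $\beta_j(t_j)=\beta_{j+1}(s_{j+1})$ with one of these angles;
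\item $t_j-s_j>2r$ for $1\le j\le m$;
\item $\beta_1$ crosses a translate $\beta^*$ of $\beta_2$, with one of these angles, at a time $u\in(s_1+2r,\,t_1-2r)$.
\end{itemize}
Put $s_0=t_0$ and $t_{m+1}=s_{m+1}$, and define
$$P_j=(\beta_j)_{\le s_j-r},\qquad P'_j=(\beta_j)_{\ge t_j+r}\qquad(0\le j\le m+1).$$

For $0\le j\le m$ let $U_j=(\beta_j)_{\le t_j-r}$ and $U'_{j+1}=(\beta_{j+1})_{\ge s_{j+1}+r}$. By (G2), the quadruple $(U_j,P_{j+1},P'_j,U'_{j+1})$ is a cross. In particular $U_j\cap U'_{j+1}=\emptyset$. Together with $t_j-s_j>2r$, this shows that the $U_j$ increase with $j$ and the $U'_j$ decrease. Since $P_j\subset U_j$ and $P'_j\subset U'_j$, we obtain that
\begin{equation}\label{e.cross}
(P_q,\,P_{j+1},\,P'_j,\,P'_{q'})\ \text{ is a cross whenever }\ q\le j<q' .
\end{equation}
We say that a link from $P_q$ to $P'_j$ has \emph{type} $(q,j)$. By \eqref{e.cross}, Lemma \ref{l.switch} applies to a link of type $(q,j)$ and a link of type $(j+1,q')$, and it produces a link of type $(q,q')$.

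Moreover, $P_0\subset(\beta_1)_{\le u-r}$ and $P'_{m+1}\subset(\beta_1)_{\ge u+r}$. By (G2), every segment from $P_0$ to $P'_{m+1}$ meets a fixed compact piece of $\beta^*$. By ($\Omega1$) this piece projects to a compact subset $J'_i$ of $\Omega_i$.

\smallskip
{\bf Step 2: Long links with bounded excess.}
We claim that there is an integer $a$ for which there are links of type $(1,2)$, and links of type $(3,m)$, with excess less than $a$ and with both entrance and exit arbitrarily large.

Take $a>2m$ large enough for Lemma \ref{l.links} to hold with $\varepsilon=1/(2m)$ for $\beta_1,\dots,\beta_m$. Choose links $\lambda_j$ of type $(j,j)$, for $1\le j\le m$, with excess at most $a/(2m)$ and with entrance and exit at least $a$. We can make the entrances of $\lambda_1$ and $\lambda_3$, and the exits of $\lambda_2$ and $\lambda_m$, as large as we wish.

Form $\lambda_1*\lambda_2$, and form $\lambda_3*\dots*\lambda_m$ from left to right. At each stage the accumulated excess is at most $a/2+m<a$, so Lemma \ref{l.switch} applies. This proves the claim.

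\smallskip
{\bf Step 3: Gluing.}
Take $\ell\ge2a+2$ large, and let $\alpha$ and $\alpha'$ have initial vectors close enough to those of $\beta_0$ and $\beta_{m+1}$. Then
$$\alpha_{\le-\ell}\subset\inte P_0,\quad\alpha_{\ge\ell}\subset\inte P'_0,\quad\alpha'_{\le-\ell}\subset\inte P_{m+1},\quad\alpha'_{\ge\ell}\subset\inte P'_{m+1},$$
and each of these four half-planes is at distance at least $M(a+1)$ from the boundary of the one containing it. Items (1) and (2) follow from Step 1.

For item (3), let $n=c(A,\alpha_{\ge\ell})$ and $n'=c(\alpha'_{\le-\ell},B)$, which we may assume finite. Let $N\ge n+n'+\ell$. The link $\lambda_0=(A,\alpha_{\ge\ell})$ has type $(0,0)$ and exit at least $a$. The link $\lambda_{m+1}=(\alpha'_{\le-\ell},B)$ has type $(m+1,m+1)$ and entrance at least $a$. By Step 2 there are links $\lambda$ and $\lambda'$ of types $(1,2)$ and $(3,m)$, with excess less than $a$ and with entrances and exits larger than $2N$.

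By Lemma \ref{l.switch} we can form $\xi=\lambda_0*\lambda$ and $\xi'=\lambda'*\lambda_{m+1}$. They satisfy
$$\ent(\xi)+e(\xi)\le n+a,\qquad e(\xi')+\out(\xi')\le n'+a,\qquad \out(\xi),\ \ent(\xi')>2N .$$
Hence $s=N-\big(\ent(\xi)+e(\xi)+e(\xi')+\out(\xi')+2\big)$ lies in $[0,N]$. Both $\ent(\xi')-e(\xi)$ and $\out(\xi)-e(\xi')$ exceed $N$. Lemma \ref{l.switch}, applied to $\xi$, $\xi'$ and this $s$, gives $F^N(A)\cap B\ne\emptyset$.
\end{proof}

\begin{definition}
A \emph{connection} from $i$ to $j$ is a segment $\sigma=\alpha|_{[s,t]}$ with $c(\sigma)<\infty$ and $|\sigma|\ge5\ell$, such that $\alpha(s+\ell)$ projects into $J_i$ and $\alpha(t-\ell)$ projects into $J_j$. An \emph{$i$-loop} is a connection from $i$ to $i$.
\end{definition}

\begin{cor}\label{c.concat}
Let $m\ge2$, and let $\sigma_j$ be a connection from $i_{j-1}$ to $i_j$, for $1\le j\le m$. For every integer $N\ge\sum_jc(\sigma_j)+m\ell$ there is a subsegment $\sigma$ of some $[x,F^N(x)]$ such that:
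\begin{enumerate}
\item $\|h(\sigma)-\sum_jh(\sigma_j)\|\le m\,O(1)$, and $|\sigma|\ge(m-2)\ell$.
\item The geodesic containing $\sigma$ has points $y_0,\dots,y_m$ such that $\sigma=[y_0,y_m]$, $\pi(y_j)\in J'_{i_j}$ for $0<j<m$, and $d(y_{j-1},y_j)\le|\sigma_j|+O(1)$ for $1\le j\le m$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $\sigma_j=\alpha^j|_{[0,L_j]}$, and let $A=\alpha^1_{\le0}$. We translate the segments one after the other so that
$$A\subset\alpha^j_{\le2\ell},\qquad c(A,\alpha^j_{\ge L_j})\le c(\sigma_1)+\dots+c(\sigma_j)+(j-1)\ell .$$
This holds for $j=1$. To pass from $j$ to $j+1$, apply Theorem \ref{t.glue} at the points $\alpha^j(L_j-\ell)$ and $\alpha^{j+1}(\ell)$, with $B=\alpha^{j+1}_{\ge L_{j+1}}$. This is allowed because $L_j,L_{j+1}\ge5\ell$. We also obtain
$$\alpha^j_{\le L_j-2\ell}\cap\alpha^{j+1}_{\ge2\ell}=\emptyset,\qquad d\big(\alpha^j(L_j),\alpha^{j+1}(0)\big)\le3\ell .$$
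At the last step we use the given $N$, and we get $x\in A$ with $F^N(x)\in\alpha^m_{\ge L_m}$.

The segment $[x,F^N(x)]$ crosses in order the disjoint bands between $\alpha^j_{\le2\ell}$ and $\alpha^j_{\ge L_j-2\ell}$, each of width at least $\ell$. By (G1) it has a point $y_0$ in the first band within $O(1)$ of $\alpha^1(0)$, and a point $y_m$ in the last band within $O(1)$ of $\alpha^m(L_m)$. Then $\sigma=[y_0,y_m]$ satisfies (1). The points $y_1,\dots,y_{m-1}$ are given by item (2) of Theorem \ref{t.glue}.
\end{proof}

\section{The limit shape: Main theorem}\label{s.main}

We write $i\preceq j$ if $i=j$ or some finite sequence of connections leads from $i$ to $j$. The first lemma shows that this is a partial order, and it bounds the displacement along a loop.

\begin{lemma}\label{l.cycle}
Let $\sigma_j$ be a connection from $i_{j-1}$ to $i_j$, for $1\le j\le r$, with $i_r=i_0$. Then all the $i_j$ are equal. Moreover, every $i$-loop $\omega$ satisfies
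$$d\big(p(h(\omega)),\,c(\omega)K_i\big)=O(1).$$
\end{lemma}

\begin{proof}
Let $T=\sum_jc(\sigma_j)+r\ell$. Apply Corollary \ref{c.concat} to the list $\sigma_1,\dots,\sigma_r$ repeated $m$ times, with $N=mT$. We get segments $\sigma^{(m)}$ with $c(\sigma^{(m)})<mT$. Lemma \ref{l.limit} gives a limit measure $\eta$ with
$$\Big\|Th(\eta)-\sum_jh(\sigma_j)\Big\|\le r\,O(1).$$
It is non-zero, since $|\sigma^{(m)}|\ge(mr-2)\ell$.

By item (2) of the corollary, $\sigma^{(m)}$ visits each of the compact sets $J'_{i_j}$ with gaps bounded independently of $m$. So every geodesic in the support of $\eta$ visits all these sets. By ($\Omega2$), almost every ergodic component of $\eta$ belongs to all the classes $\NN_{i_j}$. Hence the indices have a common value $i$, and Lemma \ref{l.limit} gives $p(h(\eta))\in K_i$. The last assertion is the case $r=1$, because $K_i$ is bounded.
\end{proof}

In the other direction, we shall realize the vectors that generate $K_i$ by a bounded number of loops. We use the following theorem of Stromquist and Woodall \cite{SW}. Given $q$ finite non-atomic measures on a compact interval and $\theta\in[0,1]$, there is a union of at most $q$ subintervals that carries the fraction $\theta$ of each measure.

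\begin{lemma}\label{l.loops}
Let $\nu\in\NN_i$ and $T\ge0$. There is a family of at most $2g+2$ $i$-loops $\omega$, possibly empty, with
$$\sum c(\omega)\le T+1,\qquad\Big\|\sum p(h(\omega))-T\,\frac{p(h(\nu))}{\kappa(\nu)}\Big\|=O(1).$$
The bound does not depend on $\nu$ or $T$.
\end{lemma}

\begin{proof}
Take a generic geodesic $\beta$ for $\nu$, parametrized so that $\tau(u)=c_\beta(-1,u)$ is finite and satisfies $\tau(u)/u\to\kappa(\nu)$. The function $\bar\tau(u)=\int_u^{u+1}\tau$ is continuous and non-decreasing on $[0,\infty)$. By superadditivity, for $0\le s<t-1$,
$$c_\beta(s+1,t)\le\tau(t)-\tau(s+1)\le\bar\tau(t)-\bar\tau(s).$$

Consider $2g+2$ measures on $[0,L]$. The first two are $du$ and $d\bar\tau$. The others are the differentials of the $2g$ coordinates of $\Phi\circ\beta$, each made positive by adding a multiple of $du$. Apply the theorem of Stromquist and Woodall with $\theta=T/(\kappa(\nu)L)$, for large $L$.

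We obtain at most $2g+2$ intervals $[s,t]$. On them, the values of $h(\beta|_{[s,t]})$ add up to $\theta\,h(\beta|_{[0,L]})$, and the increments of $\bar\tau$ add up to $\theta(\bar\tau(L)-\bar\tau(0))$. As $L\to\infty$ these two quantities tend to $Th(\nu)/\kappa(\nu)$ and to $T$. Fix $L$ so that both errors are less than $1$.

For each interval $[s,t]$, let $s'$ and $t'$ be the first and last times in $[s+1+\ell,\,t-\ell]$ at which $\beta$ visits $J_i$. Replace the interval by $[s'-\ell,\,t'+\ell]$. Discard it if there is no such visit, or if $t'-s'<3\ell$. The remaining segments are $i$-loops, with total passage time at most $T+1$.

What we removed is a bounded number of segments, each of which has bounded length or avoids $J_i$. By ($\Omega2$), the geodesic $\beta$ also avoids $J_j$ for all $j\ne i$. Lemma \ref{l.J} shows that the sum of the vectors $p(h(\cdot))$ has changed by $O(1)$.
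\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The subspaces $E_i$, the sets $K_i$ and the order have been defined above. Maximal chains are maximal cliques of the comparability graph. By the theorem of Moon and Moser \cite{MM}, a graph with $k$ vertices has at most $3^{k/3}$ maximal cliques, and $k\le g$. If $k=0$ there is nothing more to prove, so assume $k\ge1$.

\smallskip
{\bf Claim 1:} Every point of $p(\Delta_n)$ is within $O(1)$ of $nK$.
\smallskip

Let $\sigma=[x,F^n(x)]=\alpha|_{[0,L]}$. Let $\mathcal T$ be the compact set of times in $[\ell,L-\ell]$ at which $\alpha$ visits $J_1\cup\dots\cup J_k$. If $\mathcal T$ is empty, then $p(h(\sigma))=O(1)$ by Lemma \ref{l.J}. Otherwise put $s_1=\min\mathcal T$, and proceed as follows.

Given $s_j$, choose $i_j$ such that $\alpha(s_j)$ projects into $J_{i_j}$. Let $t_j$ be the last time in $\mathcal T$ at which $\alpha$ visits $J_{i_j}$. Let $s_{j+1}$ be the first point of $\mathcal T\cap[t_j+3\ell,\infty)$, and stop if there is none.

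The indices $i_j$ are distinct, so the process stops after $r\le k$ steps. Each segment $\alpha|_{[t_j-\ell,\,s_{j+1}+\ell]}$ is a connection from $i_j$ to $i_{j+1}$. Hence the $i_j$ lie in some maximal chain $\CC$.

The segments $\omega_j=\alpha|_{[s_j-\ell,\,t_j+\ell]}$ are disjoint, so $\sum c(\omega_j)<n$. Each of them is an $i_j$-loop or has length less than $5\ell$. The rest of $\sigma$ splits into a bounded number of segments, each of which has bounded length or avoids all the $J_i$. By Lemmas \ref{l.J} and \ref{l.cycle}, the vector $p(h(\sigma))$ is within $O(1)$ of
$$c(\omega_1)K_{i_1}+\dots+c(\omega_r)K_{i_r}\subset nK_\CC .$$

\smallskip
{\bf Claim 2:} Every point of $nK$ is within $O(1)$ of $p(\Delta_n)$.
\smallskip

Each class has a loop, by Lemma \ref{l.loops} with $T$ large. Consecutive elements of a maximal chain are joined by a single connection. Fix once and for all one loop for each class, and one connection for each such consecutive pair.

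Let $v\in K_\CC$, where $\CC$ is a maximal chain. By Carath\'eodory's theorem, $nv$ is within distance $1$ of a sum
$$\sum_{q=1}^{2g+1}T_q\,\frac{p(h(\nu_q))}{\kappa(\nu_q)},\qquad T_q\ge0,\quad\sum_qT_q\le n,$$
where each $\nu_q$ belongs to a class of $\CC$. Apply Lemma \ref{l.loops} to each pair $(\nu_q,T_q)$. List the resulting loops in the order of $\CC$, inserting the fixed connections between consecutive classes. Add two copies of the fixed loop of the last class, so that the list has at least two terms.

The list has a bounded number of terms, and its total passage time is at most $n+O(1)$. So Corollary \ref{c.concat} applies with $N=n+n_0$, where $n_0$ is a constant. By Lemma \ref{l.trim}, the point $nv$ is within $O(1)$ of $p(\Delta_{n+n_0})$. Since $d_H(\Delta_{n+n_0},\Delta_n)\le Mn_0$, the claim follows.

\smallskip
The two claims give the estimate in the theorem. Dividing it by $n$ and using that the sets $\Delta_n/n$ are uniformly bounded, we get $p(\rho(f))=K$.
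\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
If $R=\{0\}$, then $\rho(f)\subset E$, so $\rho(f)=K$. All accumulation points of the sets $\Delta_n/n$ lie in $E$. Hence $d_H(\Delta_n/n,\,p(\Delta_n)/n)\to0$, which gives the convergence. If $V=H$, then $p$ is the identity. Finally, $K_\CC$ spans the sum of the $E_i$ with $i\in\CC$. So $K$ can have interior in $E$ only if one chain contains all the indices, and then $K=K_\CC$.
\end{proof}

\section{Non-wandering homeomorphisms}\label{s.cons}

The order $\preceq$ was defined through geodesics. We first show that it can be read directly on orbits.

\begin{lemma}\label{l.order}
There is $C>0$ with the following property. Let $n_1<n_2<n_3<n_4$, let $x\in\D$, and put $z_q=F^{n_q}(x)$. If
$$\|p_j(h([z_1,z_2]))\|>C\quad\text{and}\quad\|p_i(h([z_3,z_4]))\|>C,$$
then $j\preceq i$.
\end{lemma}

\begin{proof}
By continuity there is $y\in[z_1,z_2]$ with $\|p_j(\Phi(y)-\Phi(z_q))\|\ge C/2$ for $q=1,2$. Likewise there is $y'\in[z_3,z_4]$ with $\|p_i(\Phi(y')-\Phi(z_q))\|\ge C/2$ for $q=3,4$. Moving $y'$ a bounded distance along its segment, we may assume $t=d(y,y')\ge2$, at the cost of $O(1)$ in these inequalities.

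Let $\alpha$ be the geodesic with $\alpha(0)=y$ and $\alpha(t)=y'$. Since $y\in[z_1,z_2]$, one of these two endpoints, say $z$, lies in $\alpha_{\le0}$. In the same way one of $z_3,z_4$, say $z'$, lies in $\alpha_{\ge t}$. The segment $[z,z']$ has finite passage time, and by (G1) it passes within $O(1)$ of $y$ and then of $y'$.

So $[z,z']$ has an initial part on which $p_j\circ h$ is large, and a later final part on which $p_i\circ h$ is large. If $C$ is large enough, Lemma \ref{l.J} shows that these parts visit $J_j$ and $J_i$ respectively, at distance more than $2\ell$ from their endpoints. Hence $[z,z']$ contains a connection from $j$ to $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cons}]
Let $C$ be as in Lemma \ref{l.order}. Let $O_i^n\subset\Sigma$ be the open set of points $\pi(x)$ with $\|p_i(\Phi(F^n(x))-\Phi(x))\|>C$. By the lemma, if $f^m(O_j^n)$ meets $O_i^n$ for some $m>n$, then $j\preceq i$.

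For (1), suppose that $i\preceq j$ with $i\ne j$. Then $K$ contains a vector with non-zero components in both $E_i$ and $E_j$. By Theorem \ref{t.main}, the set $O_i^n\cap O_j^n$ is non-empty for large $n$. As $f$ is non-wandering, this set meets its image under $f^m$ for some $m>n$. Hence $j\preceq i$, which contradicts Lemma \ref{l.cycle}.

For (2), all the sets $O_i^n$ are non-empty for large $n$. Transitivity gives $j\preceq i$ for all $i$ and $j$, so $k\le1$.

For (3) we follow the usual route from bounded deviations to Boyland's conjecture, as in \cite{AZ,LT}. Recall that $\rho(\mu)=\int(\Phi\circ F-\Phi)\,d\mu$. Theorem \ref{t.main} gives $p(\rho(\mu))\in\conv K$. If this point is not interior, there is a non-zero linear form $\zeta$ on $E$ with $\zeta(p(\rho(\mu)))=\max_K\zeta=:s$. The functions
$$S_n=\zeta\big(p(\Phi\circ F^n-\Phi)\big)-ns$$
are continuous on $\Sigma$. They are the Birkhoff sums of $S_1$, and $\int S_1\,d\mu=0$. By Theorem \ref{t.main} they are uniformly bounded above.

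Thus $u=\sup_{n\ge0}S_n$ is bounded, and $u\ge S_1+u\circ f$. Both sides have the same integral, so equality holds almost everywhere. Therefore $S_n=u-u\circ f^n$ is uniformly bounded almost everywhere, and hence everywhere, since $\mu$ has full support. It follows that $\zeta$ is constant on $K$. This is impossible, because $K$ contains $0$ and spans $E$.
\end{proof}

\section{An example without a limit shape}\label{s.ex}

We now prove Theorem \ref{t.ex}. The flow has a Denjoy part, from which orbits can escape to a handle through a single wandering strip. Along this strip the average speed oscillates. A long orbit segment can then rotate in both parts of the surface at some time scales, but not at others.

\subsection{An orbit with oscillating speed}

Fix $w\in\R^2$ with irrational slope and a point $z\in\T^2$, and let $\varphi(x)=d(x,z)$. The Lipschitz vector field $\varphi\,w$ generates a flow of the form $x\mapsto x+\theta(x,t)w$, where
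$$\partial_t\theta=\varphi(x+\theta w),\qquad\theta(x,0)=0.$$
The function $1/\varphi$ is integrable. Birkhoff's theorem for the linear flow then gives $|\theta(x,-t)|/t\to\vartheta$ for almost every $x$, where $\vartheta=(\int1/\varphi)^{-1}>0$. On the other hand, $\theta(x,-t)$ is bounded for $t\ge0$ when $x$ lies on the dense half-line $\{z+sw:s>0\}$. So for each $j\ge1$ the open sets
$$\bigcup_{n\ge j}\{x:|\theta(x,-n)|>\vartheta n/2\}\qquad\text{and}\qquad\bigcup_{n\ge j}\{x:|\theta(x,-n)|<n/j\}$$
are dense. By Baire's theorem there are a point $x_0\notin z+\R w$ and integers $m_j,n_j\to\infty$ with
\begin{equation}\label{e.osc}
|\theta(x_0,-m_j)|\ge\vartheta m_j/2,\qquad\theta(x_0,-n_j)/n_j\to0 .
\end{equation}

Blow up the linear orbit of $x_0$ by Denjoy's construction. This gives a flow $D_t$ on $\T^2$, and a continuous surjection $\Pi:\T^2\to\T^2$ homotopic to the identity, with $\Pi\circ D_t=\Pi+tw$. The set $I=\Pi^{-1}(x_0)$ is an arc, and the arcs $D_t(I)$, $t\in\R$, are pairwise disjoint. Define a continuous flow by
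$$\psi_t(y)=D_{\theta(\Pi(y),t)}(y).$$
The displacement of $y$ in time $t$ is $\theta(\Pi(y),t)\,w+O(1)$. Since $\theta(x_0,\cdot)$ is strictly increasing, the arcs $\psi_t(I)$ are also pairwise disjoint.

\subsection{Attaching the handle}

The set $B=\bigcup_{|t|\le2}\psi_t(I)$ is a flow box, and an orbit that leaves it never returns. Take coordinates $[-2,2]^2$ on $B$ in which the flow is generated by $\partial_1$, and let $Q=[-1,1]^2$. Multiply $\partial_1$ by a smooth function with values in $[0,1]$ such that:
\begin{itemize}
\item it equals $1$ near $\partial B$ and on $[-2,-1]\times\{0\}$;
\item it vanishes on $\partial Q$, except on a small open arc around $(-1,0)$.
\end{itemize}
Replace $Q$ by a compact surface $\Sigma'$ of genus $g-1$ with one boundary component. Extend the vector field smoothly to $\Sigma'$, in such a way that the orbit of $(-1,0)$ converges to a non-separating periodic orbit. Let $b\ne0$ be the rotation vector of this periodic orbit.

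We obtain a continuous flow on a closed surface $\Sigma$ of genus $g$. No orbit leaves $\Sigma'$ in positive time. Let $f$ be the time-one map.

\subsection{Failure of convergence}

We have $H=H'\oplus H''$, where $H'$ is the homology of the torus part and $H''$ that of $\Sigma'$. A path outside $\Sigma'$ has bounded displacement in $H''$, and a path in $\Sigma'$ has bounded displacement in $H'$.

Consider an orbit segment of duration $n$. If it avoids $\Sigma'$, its displacement is within $O(1)$ of $H'$. If it meets $\Sigma'$, then the part that lies outside $B\setminus\inte Q$ and $\Sigma'$ is contained in $\{\psi_{-t}(y):0\le t\le n+2\}$ for some $y\in I$. So the $H'$-component of its displacement has norm at most $|\theta(x_0,-n)|\,\|w\|+O(1)$. By \eqref{e.osc}, the sets $\Delta_{n_j}/n_j$ accumulate only on $H'\cup H''$.

Now follow the orbit of $(-1,0)$ from time $-m_j$ to time $m_j$. Its displacement is
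$$|\theta(x_0,-m_j)|\,w+m_j\,b+o(m_j).$$
By \eqref{e.osc}, the sets $\Delta_{2m_j}/2m_j$ accumulate on a vector whose components in $H'$ and $H''$ are both non-zero. Hence $\Delta_n/n$ does not converge, and neither does $\hat f^n(D)/n$. This proves Theorem \ref{t.ex}. \qed

\end{document}
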